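\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Ps}{P_{\rm s}}
\newcommand{\Pw}{P_{\rm w}}

\begin{document}

\title[Maximal operators on finitely generated groups]{On the ranges of weak and strong type inequalities for maximal operators on finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible pairs $(\Ps,\Pw)$, where $\Ps$ and $\Pw$ are the ranges of exponents in the strong and weak type $(p,p)$ inequalities for the centered Hardy--Littlewood maximal operator on an infinite Cayley graph. The only restrictions come from interpolation and from the failure of strong type $(1,1)$. In particular, every $p_0\in(1,\infty)$ is the critical exponent of some word metric, with each of the three conceivable behaviors at $p_0$. The same groups show that the pointwise ergodic theorem for ball averages on a Bernoulli shift can have any prescribed critical exponent.
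\end{abstract}

\thanks{\textit{Key words:} maximal operators; weak and strong type inequalities; word metrics; Grigorchuk group; ball averages.}
\maketitle

\section{Introduction}

Let $G$ be an infinite group with a finite symmetric generating set. We write $|g|$ for the word length of $g\in G$, $B_n=\{g\colon |g|\le n\}$ for the ball of radius $n$, and $|E|$ for the cardinality of a set $E$. The \textit{ball averages} and the \textit{centered Hardy--Littlewood maximal operator} are given by
\[
\beta_nf(x)=\frac1{|B_n|}\sum_{g\in B_n}f(xg),\qquad Mf(x)=\sup_{n\ge0}\beta_n|f|(x),\qquad x\in G.
\]

The problem considered here is to find which $\ell^p$ estimates $M$ can satisfy. On groups of polynomial growth the counting measure is doubling, so $M$ is of weak type $(1,1)$. The same conclusion holds for free groups (see \cite{RT} and \cite{NT}) and, by a theorem of Fujiwara and Nevo \cite{FN}, for every word metric on a non-elementary hyperbolic group. Estimates in $L(\log L)^c$ for several other classes of groups are also proved in \cite{FN}. The first Cayley graphs on which weak type $(1,1)$ fails were found recently by Fujiwara \cite{Fu}. They come from lamplighter and Baumslag--Solitar groups, and there weak type $(p,p)$ fails for every finite $p$. To our knowledge it has remained open whether anything can happen between these two extremes. For instance, does boundedness on one space $\ell^p$, $p<\infty$, imply boundedness for all $p>1$? Does the latter imply weak type $(1,1)$?

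Without homogeneity the picture is well understood. Nontrivial critical exponents appear on spaces of cusp type \cite{Li} and on trees of bounded geometry \cite{LMSV}, and Kosz \cite{Ko1,Ko2} showed that on general metric measure spaces every configuration allowed by interpolation occurs. Our purpose is to obtain such a classification for Cayley graphs (Theorem 1), which answers both questions in the negative, and to derive an ergodic counterpart (Theorem 2).

We follow the strategy of \cite{Ko2}. There one starts with star-shaped spaces, whose maximal constants can be read off from the number of leaves and their masses. Countably many stars are then placed so far apart that they do not interact. A Cayley graph offers no masses to choose and looks the same at each vertex, so both steps need a substitute. Our stars have finite subsets of the group as their centers and leaves, and each leaf sees the center at its own radius. The role of the masses is played by certain ratios of volumes, which we adjust by passing to finite extensions of the group. Different pieces of the construction are kept apart by assigning to them disjoint ranges of radii.

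We write $X\lesssim Y$ if $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$. The constant $C$ may depend on the group and on the exponents, but never on radii or functions. For $p\in[1,\infty)$ and a function $f$ on a countable set we put $\|f\|_{p,\infty}=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|^{1/p}$, and $\ell^{p,\infty}$ is the corresponding space. Strong and weak type $(p,p)$ mean boundedness from $\ell^p$ to $\ell^p$ and to $\ell^{p,\infty}$, respectively. For $p=\infty$ both terms mean boundedness on $\ell^\infty$.

We begin with the device that will allow us to attach new pieces to a group. Let
\[
\Gamma=\langle a,b,c,d\mid a^2=b^2=c^2=d^2=bcd=1\rangle\cong\Z_2*(\Z_2\times\Z_2).
\]
Every quotient $H=\Gamma/N$ is equipped with the images of $a,b,c,d$ as generators, and $V(k)=V_H(k)$ denotes the cardinality of its ball of radius $k$. We have $V(k+l)\le V(k)V(l)$, and hence $\lim V(k)^{1/k}=\inf V(k)^{1/k}$. The growth of $H$ is \textit{subexponential} if this number equals $1$, and \textit{exponential} otherwise. We say that $\Gamma/N$ and $\Gamma/N'$ \textit{agree up to} $R$ if $N$ and $N'$ contain the same elements of length at most $2R$.

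Let $\varepsilon$ interchange the two factors of $\Gamma\times\Gamma$, and define a homomorphism $\psi\colon\Gamma\to(\Gamma\times\Gamma)\rtimes\langle\varepsilon\rangle$ by
\[
\psi(a)=\varepsilon,\qquad\psi(b)=(a,c),\qquad\psi(c)=(a,d),\qquad\psi(d)=(1,b).
\]
Put $\psi_1=\psi$, and obtain $\psi_{r+1}$ by applying $\psi_r$ to both coordinates of $\psi$. Then $\psi_r$ takes values in $\Gamma^{2^r}\rtimes W_r$, where $W_r$ is the finite $2$-group of automorphisms of the rooted binary tree of depth $r$. Let $N_0$ consist of the elements whose $W_r$-component is trivial for all $r$. The quotient $\GG=\Gamma/N_0$ is the first Grigorchuk group \cite{Gr}. By a theorem of Bartholdi \cite{Ba},
\begin{equation}\label{growth}
\log V_\GG(k)\lesssim k^{\alpha},\qquad k\ge1,\qquad\text{where }\alpha=0.77.
\end{equation}
Denote by $\mathcal E$ the class of quotients $\Gamma/N$ such that $N$ is a subgroup of finite index in $N_0$. These groups are finite extensions of $\GG$, so each of them satisfies \eqref{growth} with its own constant.

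The use of large finite extensions to make the growth of a Grigorchuk group oscillate is due to Kassabov and Pak \cite{KP}, and the groups $\Gamma/\ker\psi_r$ were studied in \cite{GH}. We need a version in which the extension is made by steps of order two.

\begin{proposition}
Let $H\in\mathcal E$ and $R\in\N$. There are groups $H=J_0,J_1,J_2,\dots$ in $\mathcal E$ and a quotient $J$ of $\Gamma$ such that
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item each $J_m$ agrees with $H$ up to $R$,
\item the identity of $\Gamma$ induces a homomorphism $J_m\to J_{m-1}$ whose kernel has at most two elements,
\item $J$ has exponential growth and, for every $n$, all but finitely many $J_m$ agree with $J$ up to $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
First we check that $\psi_r(\gamma)=1$ whenever $\gamma\in N_0$ and $|\gamma|\le r$. For $r=1$ this holds because $a,b,c,d\notin N_0$. Let $r\ge2$. We have $\psi(\gamma)=(\gamma_0,\gamma_1)$ with $\gamma_0,\gamma_1\in N_0$. A reduced word for $\gamma$ has at most $\lfloor(r+1)/2\rfloor\le r-1$ letters from $\{b,c,d\}$, and each of them contributes at most one letter to $\gamma_0$ and to $\gamma_1$. The claim follows by induction.

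Fix $r=2R$. The second coordinate of $\psi$ maps the subgroup $\psi^{-1}(\Gamma\times\Gamma)$ onto $\Gamma$, since it sends $aba,d,b,c$ to $a,b,c,d$. Iterating, we see that a subgroup of $\Gamma/\ker\psi_r$ maps onto $\Gamma$. Therefore $\Gamma/\ker\psi_r$ contains a non-abelian free group and has exponential growth.

As a free product of finite $2$-groups, $\Gamma$ is residually a finite $2$-group \cite{Gru}. So is $\Gamma^{2^r}\rtimes W_r$, and hence also its subgroup $\Gamma/\ker\psi_r$. The chief factors of a finite $2$-group have order two. Thus there are normal subgroups $\Gamma=Q_0\supset Q_1\supset\dots$ of $\Gamma$ with $[Q_{m-1}:Q_m]=2$ and $\bigcap_mQ_m=\ker\psi_r$. Write $H=\Gamma/N$ and put
\[
J_m=\Gamma/(N\cap Q_m),\qquad J=\Gamma/(N\cap\ker\psi_r).
\]
The elements of $N$ of length at most $2R$ lie in $\ker\psi_r$, which gives (1). Property (2) is clear. Finally, $J$ maps onto $\Gamma/\ker\psi_r$, and the subgroups $N\cap Q_m$ decrease to $N\cap\ker\psi_r$. This gives (3).
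\end{proof}

\section{Results for maximal operators}

For a group $G$ with a fixed generating set, let $\Ps(G)$ and $\Pw(G)$ be the sets of $p\in[1,\infty]$ for which $M$ has strong and weak type $(p,p)$, respectively. They are subject to the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $\Ps$ and $\Pw$ are subintervals of $[1,\infty]$ containing $\infty$, possibly reduced to $\{\infty\}$;
\item $\Ps\subset\Pw\subset\overline{\Ps}$, the closure being taken in $[1,\infty]$;
\item $1\notin\Ps$.
\end{enumerate}
The first two follow from the Marcinkiewicz interpolation theorem. For the third, note that $\|M\delta_1\|_1=1+\sum_{n\ge1}(1-|B_{n-1}|/|B_n|)$, and this series diverges because $|B_n|\to\infty$. Our main result says that the list is complete.

\begin{theorem}
Let $\Ps$ and $\Pw$ be sets satisfying {\rm(i)}, {\rm(ii)} and {\rm(iii)}. Then there is an infinite group $G$ with a finite symmetric generating set such that $\Ps(G)=\Ps$ and $\Pw(G)=\Pw$.
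\end{theorem}

In Section 2.1 we introduce groups on which the behavior of $M$ is governed by a single numerical sequence. In Section 2.2 we learn how to control that sequence, and Section 2.3 contains the proof of Theorem 1.

\subsection{Basic groups}

Let $L=\Z_3\wr\Z$ be the lamplighter group. Its elements are pairs $(\eta,m)$, where $\eta\colon\Z\to\Z_3$ is finitely supported and $m\in\Z$, and
\[
(\eta,m)(\eta',m')=(\eta+\eta'(\cdot-m),\,m+m').
\]
We view $\eta(e)$ as the state of a lamp on the edge $[e,e+1]$, and $m$ as the position of a cursor. An edge is \textit{lit} if the state of its lamp is not $0$. Let $t_j=(j\delta_0,1)$ for $j\in\Z_3$. Right multiplication by $t_j^{\pm1}$ moves the cursor across one edge and adds $\pm j$ to the lamp on that edge.

Given a quotient $H$ of $\Gamma$, we equip $A=L\times H$ with the symmetric generating set
\[
\{(t_0^{\pm1},1)\}\cup\big\{(t_j^{\pm1},s)\colon j\in\{1,2\},\ s\in\{1,a,b,c,d\}\big\}.
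\]
Thus a step in $H$ can be made only while a lamp is being changed. The balls and ball averages of $A$ are denoted by $B_n^A$ and $\beta_n^A$.

Next, fix $D\in\N$ and let $F=(\F_2)^D$ be the product of $D$ free groups of rank two, generated by the standard generators of the factors and their inverses. Its sphere $S_k$ of radius $k$ satisfies $|S_k|\simeq(k+1)^{D-1}3^k$. The \textit{basic group} associated with $H$ is
\[
G_H=A\times F=L\times H\times F,
\]
generated by the union of the generating sets of $A$ and $F$. Its ball $B_n$ is the disjoint union of the sets $B^A_{n-k}\times S_k$, $0\le k\le n$. The sequence mentioned above is $w=(w_n)_{n\ge0}$, where
\begin{equation}\label{w}
w_n=w_n(H)=\frac{|B_n^A|}{|B_n|}=\frac{|B_n^A|}{\sum_{k=0}^n|S_k|\,|B^A_{n-k}|}.
\end{equation}

To estimate it, put
\[
\pi_n(u)=\binom nu\frac{2^u}{3^n},\qquad\Phi_n=\sum_{u=0}^n\pi_n(u)V_H(u).
\]
Here $\pi_n$ is the distribution of the number of lit edges among $n$ edges with uniformly random lamps. In particular, $\Phi_n$ is non-decreasing.

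\begin{lemma}
The ball $B_n^A$ contains exactly $3^n\Phi_n$ elements with the cursor at $n$, and all their lit edges lie in $[0,n]$. If $H$ has subexponential growth, then $|B_n^A|\simeq3^n\Phi_n$, and consequently
\begin{equation}\label{wPhi}
w_n\simeq\frac{\Phi_n}{\sum_{k=0}^n(k+1)^{D-1}\Phi_{n-k}}.
\end{equation}
\end{lemma}

\begin{proof}
A word of length at most $n$ brings the cursor to $n$ only if it consists of $n$ steps to the right. The lamps in $[0,n]$ can then be set arbitrarily. If $u$ of them are lit, then the possible $H$-coordinates are precisely the elements of length at most $u$. This proves the first statement.

Now let $((\eta,m),h)$ be represented by a word of length at most $n$, and put $i=n-|m|$. Call an edge \textit{inner} if it lies between $0$ and $m$. Inner edges are crossed an odd number of times, and the other edges an even number of times. So at most $i/2$ other edges are crossed, and they form two intervals adjacent to the inner ones. This leaves at most $(i+1)3^{i/2}$ possibilities for $\eta$ outside the inner edges.

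Suppose that $u$ inner edges are lit. At most $i/2$ inner edges are crossed more than once. An unlit edge that is crossed only once corresponds to a letter $(t_0^{\pm1},1)$. Hence the word has at least $|m|-u-i/2$ such letters, and $|h|\le u+2i$. There are at most $V(u)V(2i)$ such elements $h$. Summing over $\eta$ and $m$, we get
\[
|B_n^A|\le2\sum_{i=0}^n(i+1)3^{i/2}\,V(2i)\,3^{n-i}\Phi_{n-i}\le2\cdot3^n\Phi_n\sum_{i=0}^\infty(i+1)3^{-i/2}V(2i).
\]
The last series converges if the growth of $H$ is subexponential.
\end{proof}

The next lemma corresponds to the computation for star-shaped spaces in \cite[Lemma 4]{Ko2}. Its lower bound exploits the drift of the cursor; compare the counterexample for the lamplighter group in \cite{Fu}.

\begin{lemma}
Let $H$ have subexponential growth and let $1<p<\infty$. Then
\[
p\in\Ps(G_H)\iff w\in\ell^p,\qquad p\in\Pw(G_H)\iff w\in\ell^{p,\infty}.
\]
Moreover, if $1\in\Pw(G_H)$, then $w\in\ell^{1,\infty}$.
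\end{lemma}

\begin{proof}
We start with the necessity. Fix $N\in\N$. Since the growth of $H$ is subexponential, there is $\rho\in\N$ with $V(\rho+N)\le2V(\rho)$. Let $\Lambda$ be the group of lamp configurations whose lit edges lie in $[-N,0]$. The center and the leaves of our star are
\begin{align*}
E&=\{((\eta,0),h,1)\colon\eta\in\Lambda,\ |h|\le\rho+N\},\\
E_n&=\{((\eta,-n),h,1)\colon\eta\in\Lambda,\ |h|\le\rho\},\qquad n=1,\dots,N.
\end{align*}
The sets $E_n$ are disjoint and $|E_n|\ge|E|/2$. If $x\in E_n$ and $g\in B_n^A$ has the cursor at $n$, then $xg\in E$. By Lemma 1,
\[
M\chi_E(x)\ge\frac{3^n\Phi_n}{|B_n|}\gtrsim w_n,\qquad x\in E_n.
\]
Thus $\|M\chi_E\|_p\gtrsim\|(w_n)_{n=1}^N\|_p\,\|\chi_E\|_p$ and $\|M\chi_E\|_{p,\infty}\gtrsim\|(w_n)_{n=1}^N\|_{p,\infty}\,\|\chi_E\|_p$ for $1\le p<\infty$, uniformly in $N$. Letting $N\to\infty$ proves the necessity, including the last statement.

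For the sufficiency, let $\sigma_k$ denote the average over $S_k$. We have
\begin{equation}\label{dec}
\beta_n=\sum_{k=0}^n\kappa_{n,k}\,\beta^A_{n-k}\sigma_k,\qquad\kappa_{n,k}=\frac{|S_k|\,|B^A_{n-k}|}{|B_n|}\lesssim(k+1)^{D-1}w_n,
\end{equation}
by Lemma 1 and the monotonicity of $\Phi_n$. According to Haagerup's inequality \cite{Ha}, the average over the sphere of radius $k$ in $\F_2$ has norm at most $(k+1)3^{-k/2}$ on $\ell^2(\F_2)$. The operator $\sigma_k$ is a convex combination of products of $D$ such averages, with radii adding up to $k$. Therefore
\begin{equation}\label{haag}
\|\sigma_k\|\le(k+1)^D3^{-k/2}
\end{equation}
in every multiple of the regular representation of $F$, in particular on $\ell^2(G_H)$. By interpolation with $\ell^1$ and $\ell^\infty$, the norm of $\sigma_k$ on $\ell^s$ decays exponentially for each $s\in(1,\infty)$. The operators $\beta^A_{n-k}$ are contractions, so \eqref{dec} yields
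\begin{equation}\label{norm}
\|\beta_n\|_{s\to s}\lesssim w_n,\qquad1<s<\infty.
\end{equation}
If $w\in\ell^p$, it follows that $\|Mf\|_p^p\le\sum_n\|\beta_n|f|\|_p^p\lesssim\|f\|_p^p$.

Finally, let $w\in\ell^{p,\infty}$. We show that any linear operators $T_n$ on a measure space $(X,\mu)$ which obey the bounds \eqref{norm} satisfy
\begin{equation}\label{sum}
\sum_n\mu(\{|T_nf|>\lambda\})\lesssim\lambda^{-p}\|f\|_p^p,\qquad\lambda>0.
\end{equation}
For $T_n=\beta_n$ this gives weak type $(p,p)$. We may assume that $\lambda=1$. Choose $1<s<p<t<\infty$ and, for each $n$, split $f$ according to whether $w_n|f|>1$ or not. By Chebyshev's inequality, the left-hand side of \eqref{sum} is at most a constant times
\[
\int_X\Big(\sum_{n\colon w_n|f|>1}(w_n|f|)^s+\sum_{n\colon w_n|f|\le1}(w_n|f|)^t\Big)\,d\mu.
\]
For $j\in\Z$ the number of $n$ with $w_n|f(x)|>2^j$ is $\lesssim2^{-jp}|f(x)|^p$. Hence the integrand is $\lesssim|f|^p\big(\sum_{j\ge0}2^{j(s-p)}+\sum_{j<0}2^{j(t-p)}\big)\lesssim|f|^p$.
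\end{proof}

\subsection{Auxiliary extensions of the Grigorchuk group}

We first examine $w$ in two opposite situations. The bound \eqref{growth} does not by itself exclude sudden jumps of $V$ at some radii. The generators of $A$ were chosen so that only the binomial means $\Phi_n$ of $V$ matter, and these turn out to vary slowly.

\begin{lemma}
Let $\theta=(1-\alpha)/(2-\alpha)$, so that $1/6<\theta<1/2$.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item If $H\in\mathcal E$, then $w_n\lesssim n^{-D\theta}$ for $n\ge1$.
\item If $H$ has exponential growth, then $\limsup_{n\to\infty}w_n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In view of \eqref{wPhi}, part (1) will follow once we show that, for large $n$,
\begin{equation}\label{slow}
\Phi_{n-k}\gtrsim\Phi_n,\qquad0\le k\le n^\theta.
\end{equation}
Let $u_0=\lfloor2n/3\rfloor$ and $\Delta=C_1n^{1-\theta}=C_1n^{1/(2-\alpha)}$, where $C_1\ge1$ is a constant to be chosen. Since $V$ is non-decreasing, the central limit theorem gives
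\begin{equation}\label{median}
\Phi_n\gtrsim V(\lfloor2n/3\rfloor).
\end{equation}
Consider $u$ with $z=|u-2n/3|>\Delta$. By submultiplicativity and \eqref{growth},
\[
V(u)\le V(u_0)V(|u-u_0|)\le V(u_0)\exp(C_0z^\alpha),
\]
where $C_0$ depends only on $H$. By Hoeffding's inequality,
\[
\pi_n(u)\le\exp(-2z^2/n)\le\exp(-2C_1^{2-\alpha}z^\alpha).
\]
Fix $C_1$ with $2C_1^{2-\alpha}\ge C_0+1$. Then $\pi_n(u)V(u)\le V(u_0)\exp(-z^\alpha)$. Summing over these $u$ and using \eqref{median}, we find that for large $n$
\begin{equation}\label{bulk}
\sum_{|u-2n/3|\le\Delta}\pi_n(u)V(u)\ge\Phi_n/2.
\end{equation}
Now let $|u-2n/3|\le\Delta$ and $k\le n^\theta$. Since $k\le\Delta$, for $n-k<l\le n$ we have
\[
\frac{\pi_{l-1}(u)}{\pi_l(u)}=\frac{3(l-u)}l=1+\frac{2l-3u}l=1+O(\Delta/n).
\]
As $k\Delta/n\le C_1$ and $\Delta/n\to0$, multiplying these ratios gives $\pi_{n-k}(u)\gtrsim\pi_n(u)$. Together with \eqref{bulk} this proves \eqref{slow}.

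In part (2) we have $V(u)\ge q^u$ for some $q>1$ and all $u$. By the first statement of Lemma 1, $|B_n^A|\ge3^n\Phi_n\ge(1+2q)^n$. Choose $3<\tau<1+2q$. The sequence $\tau^{-n}|B_n^A|$ is unbounded, so infinitely many of its terms exceed all the preceding ones. For such $n$ we have $|B^A_{n-k}|\le\tau^{-k}|B_n^A|$, $0\le k\le n$, and \eqref{w} gives $1/w_n\le\sum_{k\ge0}|S_k|\tau^{-k}<\infty$.
\end{proof}

From now until Section 3.2 we take $D=6$, so that
\begin{equation}\label{l1}
w(H)\in\ell^1,\qquad H\in\mathcal E.
\end{equation}
We also need to know how $w$ depends on $H$. The ball $B_n^A$ in $L\times H$ is the image of the corresponding ball in $L\times\Gamma$, whose elements have $\Gamma$-coordinates of length at most $n$. Hence
\begin{equation}\label{local}
w_n(H)=w_n(H')\quad\text{for }n\le R,\text{ if $H$ and $H'$ agree up to }R.
\end{equation}
Moreover, in the setting of Proposition 1, replacing $J_{m-1}$ by $J_m$ multiplies each $|B_n^A|$ by a number from $[1,2]$. Therefore
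\begin{equation}\label{step}
w_n(J_m)\le2\,w_n(J_{m-1}),\qquad n\ge0.
\end{equation}
These facts let us prescribe the size of a tail of $w$ by an intermediate value argument, without computing the growth of any of the groups involved.

\begin{lemma}
Let $H\in\mathcal E$, $K>0$, $\delta>0$ and $1\le p<\infty$, and let $\|\cdot\|$ stand for either $\|\cdot\|_p$ or $\|\cdot\|_{p,\infty}$. For every sufficiently large $R$ there is $H'\in\mathcal E$ which agrees with $H$ up to $R$ and satisfies
\[
K<\|(w_n(H'))_{n>R}\|\le2K,\qquad\sup_{n>R}w_n(H')\le\delta.
\]
\end{lemma}

\begin{proof}
Write $v(H')=(w_n(H'))_{n>R}$. Let $\mathcal C$ be the class of those $H'\in\mathcal E$ which agree with $H$ up to $R$ and satisfy $\|v(H')\|\le2K$ and $\|v(H')\|_\infty\le\delta$. By \eqref{l1}, $H\in\mathcal C$ if $R$ is large. Assume, contrary to the assertion, that $\|v(H')\|\le K$ for all $H'\in\mathcal C$.

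Then, for $H'\in\mathcal C$, at most $(2K/\delta)^p$ terms of $v(H')$ exceed $\delta/2$. Choose $H'\in\mathcal C$ for which the number of such terms is largest, and take $R'\ge R$ such that $w_n(H')\le\delta/2$ for $n>R'$. Let $J_m$ and $J$ be given by Proposition 1 applied to $H'$ and $R'$. We claim that for all $m$
\[
J_m\in\mathcal C\qquad\text{and}\qquad w_n(J_m)\le\delta/2\quad\text{for }n>R'.
\]
This is true for $m=0$. Suppose it is true for $m-1$. By \eqref{step} we have $\|v(J_m)\|\le2K$ and $w_n(J_m)\le\delta$ for $n>R'$. By \eqref{local} we have $w_n(J_m)=w_n(H')$ for $n\le R'$. Thus $J_m\in\mathcal C$, and the extremal choice of $H'$ forces $w_n(J_m)\le\delta/2$ for $n>R'$. The claim is proved.

In particular $\|v(J_m)\|\le2K$ for all $m$. For each $n$ we have $w_n(J_m)=w_n(J)$ when $m$ is large, so $\|v(J)\|\le2K$. Hence $w_n(J)\to0$, which contradicts Lemma 3(2).
\end{proof}

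\subsection{Proof of Theorem 1}

If $\Pw=[1,\infty]$, then $\Ps=(1,\infty]$ and we take $G=\Z$. Four cases remain. In each of them we select functionals $\|\cdot\|_{(i)}$ and numbers $K_i$, $i\ge1$, as follows.
\[
\begin{array}{c|c|c|c|c|c}
&\Ps&\Pw&p_0&\|\cdot\|_{(i)}&K_i\\ \hline
\text{(a)}&[p_0,\infty]&[p_0,\infty]&1<p_0<\infty&\|\cdot\|_{p_0}&i^{-2}\\
\text{(b)}&(p_0,\infty]&[p_0,\infty]&1<p_0<\infty&\|\cdot\|_{p_0}&1\\
\text{(c)}&(p_0,\infty]&(p_0,\infty]&1\le p_0<\infty&\|\cdot\|_{p_0,\infty}&i\\
\text{(d)}&\{\infty\}&\{\infty\}&&\|\cdot\|_{i,\infty}&i
\end{array}
\]

Put $H_0=\GG$. At step $i\ge1$ we choose $\delta_i>0$, then a large integer $R_i$, and apply Lemma 4. We obtain $H_i\in\mathcal E$ which agrees with $H_{i-1}$ up to $R_i$ and for which $v^i=(w_n(H_i))_{n>R_i}$ satisfies
\[
K_i<\|v^i\|_{(i)}\le2K_i,\qquad\|v^i\|_\infty\le\delta_i.
\]
We start with $\delta_1=1/2$. When step $i$ is complete, we take $\delta_{i+1}\le\delta_i/2$ so small that
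\begin{equation}\label{sep}
\lambda\,|\{n\colon v^i_n>\lambda\}|\le2^{-i},\qquad0<\lambda<\delta_{i+1}.
\end{equation}
This is possible by \eqref{l1}. Then we take $R_{i+1}>R_i$ so large that Lemma 4 applies, that $V_{H_i}(R_{i+1})\le\exp(R_{i+1}/i)$, and that the restriction $u^i$ of $v^i$ to $R_i<n\le R_{i+1}$ still satisfies $\|u^i\|_{(i)}>K_i$.

The elements of $\Gamma$ that are trivial in $H_i$ for all large $i$ form a normal subgroup. Let $H$ be the quotient by it. For every $i$ the groups $H$ and $H_i$ agree up to $R_{i+1}$. Thus $V_H(R_{i+1})\le\exp(R_{i+1}/i)$, so $H$ has subexponential growth and Lemma 2 applies to $G=G_H$. By \eqref{local}, the sequence $w=w(H)$ consists of finitely many initial terms followed by the blocks $u^1,u^2,\dots$, and
\[
K_i<\|u^i\|_{(i)}\le2K_i,\qquad\|u^i\|_\infty\le\delta_i\le2^{-i}.
\]

In case (a) we have $w\in\ell^{p_0}$. If $1\le p<p_0$, then
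\[
\|u^i\|_p^p\ge\delta_i^{p-p_0}\|u^i\|_{p_0}^{p_0}\ge2^{i(p_0-p)}i^{-2p_0}\to\infty.
\]
So $w$ belongs to no $\ell^p$ with $p<p_0$, and hence to no $\ell^{p,\infty}$ with $p<p_0$.

In case (b) it is clear that $w\notin\ell^{p_0}$. Fix $\lambda>0$ and consider the numbers $\lambda^{p_0}|\{n\colon u^i_n>\lambda\}|$. They vanish if $\delta_i\le\lambda$, and by \eqref{sep} they are at most $2^{-i}$ if $\lambda<\delta_{i+1}$. At most one index $i$ is left, and it contributes at most $2^{p_0}$. Therefore $w\in\ell^{p_0,\infty}\setminus\ell^{p_0}$.

In case (c) we have $w\notin\ell^{p_0,\infty}$. On the other hand, for $p_0<p<\infty$,
\[
\|u^i\|_p^p=p\int_0^{\delta_i}\lambda^{p-1}|\{n\colon u^i_n>\lambda\}|\,d\lambda\le\frac p{p-p_0}(2i)^{p_0}2^{-i(p-p_0)},
\]
and so $w\in\ell^p$.

In case (d) we have $\|w\|_{p,\infty}\ge\|u^i\|_{i,\infty}>i$ whenever $i\ge p$. Thus $w\notin\ell^{p,\infty}$ for every finite $p$.

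In all four cases Lemma 2, together with (i) and (iii), shows that $\Ps(G)=\Ps$ and $\Pw(G)=\Pw$. \qed

\section{Results for ergodic averages}

The ball averaging problem (see \cite{Ne}) asks when averages over word metric balls satisfy an ergodic theorem in $L^p$. For averages along subsequences of $\Z$, Bellow \cite{Be} showed that almost everywhere convergence can have an arbitrary critical exponent. We show that the same happens for word metric balls on a Bernoulli shift.

Let $\Omega=[0,1]^G$ carry the product $\mu$ of Lebesgue measures, and let $G$ act on the right by $(\omega g)(x)=\omega(gx)$. For $f\in L^1(\Omega)$ we again write
\[
\beta_nf(\omega)=\frac1{|B_n|}\sum_{g\in B_n}f(\omega g).
\]

\begin{theorem}
Let $G$ be the group constructed in the proof of Theorem 1 for given $\Ps$ and $\Pw$, and let $1\le p<\infty$. If $p\in\Pw$, then $\beta_nf\to\int_\Omega f\,d\mu$ almost everywhere for each $f\in L^p(\Omega)$. If $p\notin\Pw$, then there is a non-negative $f\in L^p(\Omega)$ with $\limsup_{n\to\infty}\beta_nf=\infty$ almost everywhere.
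\end{theorem}

The proof is given in Section 3.1. In Section 3.2 we describe two explicit groups with intermediate behavior.

\subsection{Proof of Theorem 2}

If $\Pw=[1,\infty]$, then $G=\Z$ and the statement is Birkhoff's theorem. So let $G=G_H$.

Suppose that $p\in\Pw$. Then $p>1$ and $w\in\ell^{p,\infty}$. Take an orthonormal basis of $L^2([0,1])$ containing the constant $1$. The non-constant finite products of its elements, taken in distinct coordinates, form an orthonormal basis of the functions with mean zero in $L^2(\Omega)$. The group $F$ permutes this basis freely, because it is torsion-free and so none of its nontrivial elements preserves a non-empty finite subset of $G$. Hence \eqref{haag} holds on functions with mean zero.

Let $\mathbb Ef=\int_\Omega f\,d\mu$. By interpolation, the norm of $\sigma_k-\mathbb E$ on $L^s(\Omega)$ decays exponentially for each $s\in(1,\infty)$. Since $\sum_k\kappa_{n,k}=1$, formula \eqref{dec} gives
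\[
\beta_n-\mathbb E=\sum_{k=0}^n\kappa_{n,k}\,\beta^A_{n-k}(\sigma_k-\mathbb E).
\]
Thus the operators $T_n=\beta_n-\mathbb E$ obey \eqref{norm}. Now \eqref{sum} and the Borel--Cantelli lemma show that $T_nf\to0$ almost everywhere for $f\in L^p(\Omega)$.

Suppose next that $p\notin\Pw$. We use random translates, as in Stein's maximal principle \cite{St}. For each $i\ge1$ there are a finitely supported function $\varphi_i\ge0$ on $G$ and a non-empty finite set $U_i\subset\{M\varphi_i>i\}$ with $\|\varphi_i\|_p^p\le2^{-i}|U_i|$. Choose independent Borel sets $Z_i\subset[0,1]$ of measure $1/|U_i|$ and define
\[
f_i(\omega)=\max_{x\in G}\varphi_i(x)\,\chi_{Z_i}(\omega(x^{-1})),\qquad f=\sup_if_i.
\]
Then $\int f_i^p\,d\mu\le\|\varphi_i\|_p^p/|U_i|\le2^{-i}$, so $f\in L^p(\Omega)$.

Let $\Omega_i$ be the event that $\omega(x^{-1})\in Z_i$ for some $x\in U_i$. For such $\omega$ and $x$ we have $(\omega g)((xg)^{-1})=\omega(x^{-1})\in Z_i$, whence $f_i(\omega g)\ge\varphi_i(xg)$ for all $g\in G$. Consequently $\sup_n\beta_nf>i$ on $\Omega_i$. The events $\Omega_i$ are independent, and $\mu(\Omega_i)=1-(1-1/|U_i|)^{|U_i|}\ge1/2$. So almost every $\omega$ lies in infinitely many of them. Each $\beta_nf$ is finite almost everywhere, and the conclusion follows. \qed

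\subsection{Additional examples}

The groups of Section 2.3 come from a limiting procedure. If one only wants a critical exponent strictly between $1$ and $\infty$, the Grigorchuk group itself is enough.

\begin{example}
Let $G=(\Z_3\wr\Z)\times\GG\times\F_2$ be the basic group with $H=\GG$ and $D=1$. Then $M$ is of strong type $(6,6)$, but not of weak type $(4,4)$.
\end{example}

\begin{proof}
Lemma 3 gives $w\in\ell^6$. By Lemma 2, it remains to show that $w\notin\ell^{4,\infty}$. Put $\Sigma_n=\Phi_0+\dots+\Phi_n$. Since $V(u+1)\le5V(u)$, we have $\Phi_n\le5\Phi_{n-1}$ and $\Sigma_n\le6\Sigma_{n-1}$. By \eqref{wPhi},
\[
\log\frac{\Sigma_n}{\Sigma_{n-1}}\le\frac{\Phi_n}{\Sigma_{n-1}}\le\frac{6\Phi_n}{\Sigma_n}\simeq w_n.
\]
If $w\in\ell^{4,\infty}$, then $\log\Phi_N\lesssim\sum_{n\le N}w_n\lesssim N^{3/4}$, and \eqref{median} gives $\log V_\GG(k)\lesssim k^{3/4}$. This is impossible, since Erschler and Zheng \cite{EZ} proved that $\log\log V_\GG(k)/\log k\to0.7674\ldots$
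\end{proof}

The configuration $\Ps=\Pw=(1,\infty]$ occurs even for a finitely presented group. We realize the Baumslag--Solitar group $BS(1,3)$ as $\Z[1/3]\times\Z$ with the product $(x,m)(x',m')=(x+3^mx',m+m')$, and generate it by the elements $(j,1)^{\pm1}$, $j=0,1,2$.

\begin{example}
Let $G=BS(1,3)\times\F_2$, with the union of the generating sets of the factors. Then $M$ is of strong type $(p,p)$ for all $p>1$, but not of weak type $(1,1)$.
\end{example}

\begin{proof}
Write $A=BS(1,3)$. The ball $B_n^A$ contains the $3^n$ elements $(x,n)$ with $x\in\{0,\dots,3^n-1\}$. Conversely, let $(x,m)\in B_n^A$ and $i=n-|m|$. As in Lemma 1, the cursor stays in one of at most $i+1$ intervals $[e_-,e_+]$ of length $|m|+\lfloor i/2\rfloor$, and it crosses each edge at most $i+1$ times. Crossing $[e,e+1]$ changes $x$ by $\pm j3^e$. Hence $x\in3^{e_-}\Z$ and $|x|\le(i+1)3^{e_+}$. This gives
\[
|B_n^A|\lesssim\sum_{i\ge0}(i+1)^23^{n-i/2}\lesssim3^n.
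\]
Therefore $|B_n|\simeq(n+1)3^n$, and \eqref{dec} holds with $D=1$ and $w_n\simeq1/(n+1)$. So does \eqref{norm}, and strong type $(p,p)$ follows for all $p>1$.

Now take $r\in\N$, $N=9^r$ and $E=\{((x,0),1)\colon x\in3^{-N}\Z\cap[0,2)\}$. Consider the points $((x,-n),y)$ such that
\[
x\in3^{-N}\Z\cap[0,1),\qquad k=|y|\le r,\qquad1\le n\le3^{-k}N.
\]
There are at least $(r+1)N|E|/2$ of them. The ball of radius $n+k$ around such a point contains at least $3^n$ elements of $E$. Since $k\le3^{-k}N$, at this point $M\chi_E\gtrsim3^{-k}/(n+k+1)\gtrsim1/N$. Thus $\|M\chi_E\|_{1,\infty}\gtrsim r\|\chi_E\|_1$, and $r$ is arbitrary.
\end{proof}

Finally, the sets $\Ps$ and $\Pw$ belong to the Cayley graph and not to the group alone. Suppose that $G_H=A\times F$ is generated by $B_1^A\times(S_0\cup S_1)$ instead. Then $\beta_n$ is the product of the ball averages of $A$ and $F$. By \eqref{haag} its norm on $\ell^p$ decays exponentially for every $p\in(1,\infty)$, and so $\Ps=(1,\infty]$ whatever $H$ is.

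\end{document}
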